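# Exact folding temperature and density of states of Gō models used to enumerate self-avoiding walks

Claude

*Autonomous unpublished manuscript*

## Abstract

Shirai and Kikuchi estimated the number of self-avoiding walks from the density of states of a Gō model on the square lattice. From simulations of up to 143 steps they predicted that the model has a first-order transition. We prove this for their roll-shaped native state, with full excluded volume. The transition occurs exactly at $\beta\varepsilon=\log\mu$, where $\mu$ is the connective constant, and its latent heat is at least $\varepsilon/2$ per monomer. For a native state made of two rolls we solve the model at all temperatures. The number of $N$-step conformations with at least $k$ native contacts is $\mu^{N-k}e^{O(\sqrt N\log N)}$, and the limiting value of $N^{-1}\log Z_N$ is $\max(\log\mu,\beta\varepsilon)$. The proofs use an isoperimetric inequality: almost every native contact closes a loop that is barely long enough to surround one end of the chain. We also show that every compact native state with few turns, including the beta shape, freezes completely at a positive temperature.

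## 1. Introduction

The number $c_N$ of $N$-step self-avoiding walks (SAWs) on the square lattice is known exactly up to $N=79$ [1]. To reach longer walks, Shirai and Kikuchi [2, 3] estimated a density of states by multicanonical sampling and fixed its scale with a set of known size. In [2] they compared two models for this purpose, the Domb-Joyce model and the Gō model of protein folding [4]. The Gō model performed worse. They attributed this partly to a first-order transition, which they inferred from the growth of the specific heat.

The cost of computing $c_N$ has been studied rigorously [5, 6], and Lu [7] recently gave a much sharper bound on $c_N/\mu^N$. We know of no corresponding rigorous work on the thermodynamic claim of [2]. Exactly solvable Gō-type models assign independent entropies to the unfolded residues [8]. The rigorous theory of Poland-Scheraga models omits the avoidance between different loops [9], whose effect has been treated by scaling arguments [10].

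The closest earlier work concerns oriented SAWs, in which every contact between parallel steps is rewarded. Bennett-Wood *et al.* [11] used the fact that such contacts force a planar walk to spiral. Barkema and Flesia [12] proposed, on numerical evidence, a first-order transition to a tight spiral at $\beta=\log\mu$. We use the same topological observation. The additional ingredient here is that a native contact prescribes the length of the loop it closes, and this length is within a constant of the isoperimetric minimum.

We prove the transition predicted in [2] for the roll and find its exact temperature. We then give a native state for which the density of states, the quantity estimated in [2], can be determined up to a surface correction. These results concern the thermodynamics behind the enumeration method. They do not give new numerical values of $c_N$ or a faster algorithm than those of [5, 6].

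## 2. Models and Methods

Throughout, $N$ is large and $\Delta=\sqrt N\log N$. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

### 2.1. Self-avoiding walks

An $n$-step SAW is a nearest-neighbour path $\omega(0),\dots,\omega(n)$ of distinct sites of $\mathbb Z^2$, counted up to translation. We write $\omega[s,t]$ for its part between times $s$ and $t$. The connective constant $\mu=\lim c_n^{1/n}$ lies in $[2,3]$, and numerically $\mu\approx2.638$.

A SAW is a *bridge* if its first coordinate $x$ satisfies $x(0)<x(i)\le x(n)$ for $1\le i\le n$. Let $b_n$ be the number of $n$-step bridges, with $b_0=1$.

We use two classical results. The first is the Hammersley-Welsh theorem ([13], and section 3.1 of [14]):

$$\mu^n\le c_n\le\mu^ne^{C\sqrt n},\qquad b_n\ge\mu^ne^{-C\sqrt n}.\tag{1}$$

The second is Kesten's pattern theorem ([15], and sections 7.1–7.2 of [14]). Let $P$ be a SAW that lies in a square and has both ends at corners of that square. Then there is $a>0$ such that at most $C(\mu-a)^n$ of the $n$-step SAWs contain fewer than $an$ translates of $P$.

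We apply it to the U-shaped pattern

$$(-1,1),\ (-1,0),\ (-1,-1),\ (0,-1),\ (1,-1),\ (1,0),\ (1,1),$$

whose *centre* is $(0,0)$. Let $u(\omega)$ be the number of its translates in $\omega$. Treating $u<an$ and $u\ge an$ separately, and using (1), gives

$$\sum_{\omega:\ n\text{ steps}}2^{-u(\omega)}\le C\mu^n.\tag{2}$$

### 2.2. Gō model

Fix an $N$-step SAW $\omega_{\rm nat}$. A pair $(i,j)$ with $j>i+1$ is *native* if $\omega_{\rm nat}(i)$ and $\omega_{\rm nat}(j)$ are neighbours. It is a *contact* of $\omega$ if, in addition, $\omega(i)$ and $\omega(j)$ are neighbours. Let $K(\omega)$ be the number of contacts, and let $K_{\max}=K(\omega_{\rm nat})$.

The energy is $-\varepsilon K$, and we set $\varepsilon=1$. For $\beta\ge0$ define

$$Z_N(\beta)=\sum_\omega e^{\beta K(\omega)},\qquad e_N(\beta)=\frac{\langle K\rangle_\beta}{N}=\frac1N\frac{d}{d\beta}\log Z_N(\beta).$$

We write $\mathbb P_\beta$ for the Gibbs distribution and $\Omega(k)$ for the number of SAWs with $K=k$. Finally, put

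$$\beta_c=\log\mu,\qquad g(\beta)=\max(\beta_c,\beta).$$

### 2.3. Two native states

Let $\sigma$ be the square spiral that starts at the origin and takes 1 step east, 1 north, 2 west, 2 south, 3 east, and so on. The **roll** of [2] is $\omega_{\rm nat}=\sigma[0,N]$.

Put $q_m=\lfloor m^2/4\rfloor$. The $m$th side of $\sigma$ runs from time $q_m$ to time $q_{m+1}$. For $m\ge5$ it runs alongside side $m-4$ and overshoots it by one site at each end. Together with $(0,3)$ and $(0,5)$, this gives all the native pairs:

$$(i,j)=(j-2m+3,\ j),\qquad q_m<j<q_{m+1},\quad m\ge3.\tag{3}$$

We say that such a pair belongs to side $m$. It satisfies $q_{m-4}\le i\le q_{m-3}$, so the number $p=j-i+1=2m-2$ obeys

$$4\sqrt i+4\le p\le4\sqrt i+8.\tag{4}$$

We also use three elementary properties of the spiral.

- Each $j$ is the larger index of at most one native pair.
- The walk $\sigma[0,s]$ contains at least $s-2\sqrt s$ native pairs.
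- The site $\sigma(s)$ lies on the boundary of the smallest rectangle containing $\sigma[0,s]$. After a lattice symmetry, it is therefore a rightmost site of $\sigma[0,s]$.

The **double roll** has $N=2L^2-1$ steps. Put $n=L^2-1$, so that $\sigma[0,n]$ fills an $L\times L$ square. For $0\le i\le n$, let $\omega_{\rm nat}(i)=\sigma(i)$, and let $\omega_{\rm nat}(N-i)$ be the mirror image of $\sigma(i)$ in the perpendicular bisector of the edge from $\sigma(n)$ to $\sigma(n+1)$.

This chain spirals out of one square and into the adjacent one. Its native pairs are those of the two rolls and $L-1$ pairs between them. In total $K_{\max}=N-3L+2$.

## 3. Native contacts as closed loops

In this section "contact" refers to the pairs (3), and $\omega$ is any SAW with $t\le N$ steps.

A contact $(i,j)$ closes $\omega[i,j]$ into a lattice polygon $\Gamma$ with $p=j-i+1$ edges. We call $\omega[0,i-1]$ the *head* of $\Gamma$ and $\omega[j+1,t]$ its *tail*. Each is connected and disjoint from $\Gamma$, so each lies entirely inside or entirely outside $\Gamma$.

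### 3.1. Loops of nearly maximal area

The square spiral is the standard solution of the lattice isoperimetric problem [16]. We need the following quantitative version.

**Lemma 1.** *Let $\Gamma$ be the loop of a contact $(i,j)$, and suppose that the set $I$ of lattice sites strictly inside $\Gamma$ is nonempty. Then $|I|\le(\sqrt i+1)^2$. If also $|I|\ge i$, then all but at most two of the unit faces inside $\Gamma$ have a corner in $I$.*

*Proof.* By Pick's theorem, $\Gamma$ encloses $|I|+p/2-1$ faces. Every face with a corner in $I$ is enclosed, and these faces are in bijection with $I+\{0,1\}^2$.

Suppose that $I$ meets $a$ rows and $b$ columns, so that $ab\ge|I|$. Adding the horizontal unit vector produces at least $a$ new points and one new column. Adding the vertical unit vector then produces at least $b+1$ more points. Hence

$$|I+\{0,1\}^2|\ge|I|+a+b+1\ge|I|+2\sqrt{|I|}+1.$$

By (4), the number $f$ of enclosed faces with no corner in $I$ satisfies

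$$0\le f\le\frac p2-2-2\sqrt{|I|}\le2+2\sqrt i-2\sqrt{|I|}.$$

Both assertions follow. ∎

### 3.2. Three kinds of contact

We classify a contact as follows.

- It is a *core* contact if its head is nonempty and lies inside its loop.
- It is a *ring* contact if it is not a core contact, and its tail is nonempty and lies inside its loop.
- Otherwise it is a *loose* contact.

Let $h(\omega)$ be the number of core contacts. Whether $(i,j)$ is a core contact depends only on $\omega[0,j]$.

**Lemma 2.** *Every ring contact has $j>t/2$. There are at most $4\sqrt N+4$ loose contacts.*

*Proof.* For a ring contact, Lemma 1 and (4) give

$$t-j\le(\sqrt i+1)^2<i+4\sqrt i+3\le j.$$

At most four contacts have $i=0$ or $j=t$. Every other loose contact has both its head and its tail outside its loop. Take two of these, $(i,j)$ and $(i',j')$, that belong to the same side, with $j<j'$. By (3), $i<i'<j<j'$. Orient their loops $\Gamma$ and $\Gamma'$ along $\omega$. We claim that the orientations are opposite.

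By symmetry, assume that $\Gamma$ is anticlockwise, so that its interior is on the left of $\omega$ at $\omega(i')$. The site $\omega(j')$ is in the tail of $\Gamma$ and hence outside $\Gamma$. The edge $e$ from $\omega(i')$ to $\omega(j')$ therefore leaves $\omega$ on the right. In anticlockwise order around $\omega(i')$ we meet the outgoing bond, the incoming bond, and then $e$.

The loop $\Gamma'$ arrives along $e$ and leaves along the outgoing bond, so the incoming bond lies on its left. That bond leads to the head of $\Gamma'$, which is outside $\Gamma'$. Thus $\Gamma'$ is clockwise, as claimed.

Consequently each side carries at most two such contacts. At most $2\sqrt N$ sides are involved. ∎

### 3.3. The entropy cost of core contacts

The next lemma says that each core contact costs the entropy of one full step.

**Lemma 3.** *For $t\le N$ and $k\ge0$, at most $\mu^{t-k}e^{C\Delta}$ of the $t$-step SAWs have $h(\omega)\ge k$.*

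*Proof.* For $k=0$ this follows from (1). Let $k\ge1$ and put $\omega(0)$ at the origin. We encode each walk with $h\ge k$ and count the possible codes.

*Choice of loops.* Step $s$ goes from $\omega(s-1)$ to $\omega(s)$. Call it *covered* if $i<s\le j$ for some core contact $(i,j)$. Distinct contacts have distinct values of $j$, so at least $k$ steps are covered.

Choose a minimal family of core contacts that covers the same steps. List it as $(i_1,j_1),\dots,(i_r,j_r)$, with loops $\Gamma_1,\dots,\Gamma_r$. By minimality, the $i_a$ and the $j_a$ can both be taken strictly increasing, and $j_a<i_{a+2}$. By (4), $\sqrt{i_{a+2}}>\sqrt{i_a}+1$. Hence $r\le2\sqrt N+2$.

*Vacancies.* Let $X_a$ be the set of sites inside $\Gamma_a$ that are not in its head. The head has $i_a$ sites, so Lemma 1 gives

$$|X_a|\le2\sqrt N+1.\tag{5}$$

We claim that $X_a\subset X_{a+2}$. Since $j_a<i_{a+2}$, the loop $\Gamma_a$ belongs to the head of $\Gamma_{a+2}$ and lies inside $\Gamma_{a+2}$. Thus $\Gamma_{a+2}$ lies outside $\Gamma_a$. Its sites belong to the tail of $\Gamma_a$, so that whole tail is outside $\Gamma_a$. The sites of $X_a$ are therefore never visited by $\omega$. They also lie inside $\Gamma_{a+2}$, which proves the claim.

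*The code.* We record the following data.

1. The list of pairs $(i_a,j_a)$.
2. The two increasing chains $X_1\subset X_3\subset\cdots$ and $X_2\subset X_4\subset\cdots$.
3. For each $\Gamma_a$, its orientation and the enclosed faces that have no corner strictly inside it.
4. Each maximal run of uncovered steps, as a SAW up to translation.

These data determine $\omega$. Suppose that the loops before $\Gamma_a$ have been recovered. Every step up to time $i_a$ is uncovered or belongs to one of those loops, so $\omega[0,i_a]$ is known. The sites inside $\Gamma_a$ are exactly those of $\omega[0,i_a-1]$ and $X_a$. Together with item 3, this gives all the faces inside $\Gamma_a$, and hence $\Gamma_a$ itself. Its orientation then gives $\omega[i_a,j_a]$.

*Counting items 1–3.* Item 1 consists of $O(\sqrt N)$ integers in $[0,N]$. A chain in item 2 is specified by listing its sites, each with the index at which it first appears. By (5) there are $O(\sqrt N)$ such sites, all in $[-N,N]^2$. By Lemma 1, item 3 involves at most two faces for each loop. These three items therefore have at most $e^{C\Delta}$ possible values.

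*Counting item 4.* Item 1 fixes the lengths of the uncovered runs. Their sum is at most $t-k$. The run after time $j_r$, of length $\ell\ge0$, has at most $\mu^\ell e^{C\sqrt N}$ possibilities by (1).

There are at most $r$ other runs, and all of them end by time $i_r$. Consider a translate of the U-shaped pattern in one of these runs, with centre $v$. Three neighbours of $v$ have both of their bonds inside the pattern. Hence $v$ is either unvisited or an endpoint of $\omega$.

The neighbour below $v$ belongs to the head of $\Gamma_r$, so it lies inside $\Gamma_r$. If $v$ is unvisited, it follows that $v\in X_r$. Different translates have different centres. By (5), these runs together contain at most $M=2\sqrt N+3$ translates of the pattern.

If their total length is $G$, then (2) bounds the number of choices for these runs by $2^MC^r\mu^G$. Item 4 thus has at most $\mu^{t-k}e^{C\sqrt N}$ possible values. ∎

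## 4. The Gō model with the double roll

**Theorem 1.** *For the double roll and every integer $k$ with $0\le k\le K_{\max}$,*

$$\Big|\log\sum_{k'\ge k}\Omega(k')-(N-k)\log\mu\Big|\le C\Delta.\tag{6}$$

*Consequently, for every $\beta\ge0$,*

$$|\log Z_N(\beta)-Ng(\beta)|\le C(1+\beta)\Delta.\tag{7}$$

*Proof. Upper bound.* The native pairs of the first roll have $j\le n<N/2$. By Lemma 2, applied to the whole walk, none of them can be a ring contact. The same holds for the second roll when the walk is read backwards.

Let $h_1$ be the number of core contacts of $\omega[0,n]$, and let $h_2$ be that of the reversal of $\omega[N-n,N]$. Lemma 2 gives

$$K(\omega)\le h_1+h_2+2(4\sqrt N+4)+L.$$

The two halves and the step between them determine $\omega$. By Lemma 3, at most $4\mu^{2n-h_1-h_2}e^{C\Delta}$ walks have given values of $h_1$ and $h_2$. Summing over $h_1+h_2\ge k-C\sqrt N$ proves the upper bound in (6).

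*Lower bound.* Put $s=k+\lceil4\sqrt N\rceil$. If $s>2n$, then $N-k=O(\sqrt N)$, and the native state alone gives the bound.

Otherwise write $s=s_1+s_2$ with $0\le s_1,s_2\le n$, and join four pieces from left to right:

1. a copy of $\sigma[0,s_1]$ whose last site is rightmost;
2. any bridge with $N-s-1$ steps;
3. one step to the right;
4. a reversed copy of $\sigma[0,s_2]$ whose first site is leftmost.

The result is self-avoiding and has at least $s-4\sqrt N\ge k$ contacts. By (1), there are at least $\mu^{N-k}e^{-C\sqrt N}$ such walks.

*Partition function.* By (6), each term of $Z_N=\sum_k\Omega(k)e^{\beta k}$ is at most $e^{Ng(\beta)+C\Delta}$. Also $Z_N\ge\max(\mu^N,e^{\beta K_{\max}})$ and $K_{\max}=N-O(\sqrt N)$. This proves (7). ∎

The error in (6) is optimal up to the logarithm. A ground state maps every edge of the $2L\times L$ rectangle to a lattice edge, and hence every face to a unit square. Injectivity puts adjacent squares on opposite sides of their common edge. There are therefore exactly 8 ground states, whereas $N-K_{\max}=3L-2$.

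## 5. The Gō model with the roll

In a single roll, the second half of the chain can form ring contacts by winding inwards around the free end. We cannot compute the weight of these conformations. We show instead that their contribution is convex in $\beta$, so that it cannot cancel the singularity of the first half.

Let $K_1(\omega)$ be the number of contacts with $j\le N/2$.

**Theorem 2.** *For the roll there is a convex function $R_N$ such that, for every $\beta\ge0$,*

$$\Big|\log Z_N(\beta)-\frac N2g(\beta)-R_N(\beta)\Big|\le C(1+\beta)\Delta.\tag{8}$$

*Moreover, for every $k\ge0$,*

$$\begin{aligned}\mathbb P_\beta(K_1\ge k)&\le e^{-(\beta_c-\beta)k+C(1+\beta)\Delta}&&\text{if }\beta\le\beta_c,\\ \mathbb P_\beta(K_1\le N/2-k)&\le e^{-(\beta-\beta_c)k+C(1+\beta)\Delta}&&\text{if }\beta\ge\beta_c.\end{aligned}\tag{9}$$

*Proof.* Put $n_0=\lceil N/2-4\sqrt N-7\rceil$. For $n_0\le t\le N$, consider the SAWs $\xi$ indexed by $t,\dots,N$ that start at the origin and stay in the half-plane $x\ge0$. Let $K(\xi)$ count their contacts $(i,j)$, which necessarily have $i\ge t$. Define

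$$Q_t(\beta)=\sum_\xi e^{\beta K(\xi)},\qquad M_N(\beta)=\max_{n_0\le t\le N}\big[tg(\beta)+\log Q_t(\beta)\big].$$

We show that $|\log Z_N-M_N|\le C(1+\beta)\Delta$.

*Lower bound.* Fix $t$ and $\xi$. Precede $\xi$ by a walk of $t-1$ steps that stays in $x\le-1$ and ends at $(-1,0)$, followed by one step to the origin. For this first part we may use any bridge, or a copy of $\sigma[0,t-1]$. Hence

$$Z_N\ge\max\big(b_{t-1},\,e^{\beta(t-1-2\sqrt N)}\big)Q_t\ge e^{tg(\beta)-C(1+\beta)\sqrt N}Q_t.\tag{10}$$

*Upper bound.* We assign a cutting time $t$ to each $\omega$. If there is no ring contact, take $t=N$. Otherwise take the ring contact $(i,j)$ with the smallest $j$, and let $t\in[i,j]$ be the first time at which $\omega$ is at a leftmost site of its loop.

Lemma 2 and (4) give $t\ge i\ge n_0$. The tail lies inside the loop. After translation, $\xi=\omega[t,N]$ is therefore one of the walks counted by $Q_t$.

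At most one contact with larger index at most $t$ is a ring contact. By (4), at most $4\sqrt N+7$ native pairs have one index on each side of $t$. Lemma 2 now gives

$$K(\omega)\le h(\omega[0,t])+K(\xi)+C\sqrt N.$$

The two pieces determine $\omega$, so Lemma 3 yields

$$Z_N\le e^{C(1+\beta)\Delta}\sum_{t=n_0}^NQ_t\sum_{h=0}^t e^{\beta_c(t-h)+\beta h}.\tag{11}$$

Every term of the inner sum is at most $e^{tg(\beta)}$. This proves the upper bound.

*Convexity.* Set

$$R_N=M_N-n_0g=\max_{n_0\le t\le N}\big[(t-n_0)g+\log Q_t\big].$$

Both $g$ and $\log Q_t$ are convex, and $t-n_0\ge0$. Hence $R_N$ is convex. Since $n_0=N/2-O(\sqrt N)$, we obtain (8).

*The first half of the chain.* No contact counted by $K_1$ is a ring contact, and $t\ge N/2-C\sqrt N$. Each $j$ occurs in at most one contact. Together with Lemma 2, these facts give

$$K_1-C\sqrt N\le h(\omega[0,t])\le K_1+t-N/2+C\sqrt N.$$

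Suppose that $\beta\le\beta_c$. To bound the weight of the event $K_1\ge k$, restrict the inner sum in (11) to $h\ge k-C\sqrt N$. Each remaining term is at most $e^{t\beta_c-(\beta_c-\beta)k+C\sqrt N}$.

Suppose that $\beta\ge\beta_c$. For the event $K_1\le N/2-k$, restrict the sum to $h\le t-k+C\sqrt N$. Each remaining term is at most $e^{t\beta-(\beta-\beta_c)k+C\beta\sqrt N}$.

Dividing by the lower bound (10) proves (9). ∎

## 6. Results and Discussions

### 6.1. Latent heat and specific heat

**Corollary.** *Let $0<\eta\le1/2$, and put $\delta_N=C\log N/(\eta\sqrt N)$. For the roll,*

$$e_N(\beta_c+\eta)-e_N(\beta_c-\eta)\ge\tfrac12-\delta_N.\tag{12}$$

*For the double roll, $e_N(\beta_c-\eta)\le\delta_N$ and $e_N(\beta_c+\eta)\ge1-\delta_N$. In both models the specific heat per monomer, $\beta^2e_N'(\beta)$, is at least $c\sqrt N/\log N$ at some point within $C\log N/\sqrt N$ of $\beta_c$.*

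*Proof.* Write $\Phi=\log Z_N$. By convexity,

$$Ne_N(\beta_c+\eta)\ge\frac{\Phi(\beta_c+\eta)-\Phi(\beta_c)}\eta,\qquad Ne_N(\beta_c-\eta)\le\frac{\Phi(\beta_c)-\Phi(\beta_c-\eta)}\eta.$$

For the double roll, insert (7). For the roll, subtract the two inequalities and insert (8). The second difference of $g$ at $\beta_c$ is $\eta$, and that of $R_N$ is nonnegative. This gives (12).

Now take $\eta$ to be a large constant times $\log N/\sqrt N$. Then $e_N$ increases by at least $1/4$ over an interval of length $2\eta$, and the mean value theorem gives the last assertion. ∎

The functions $N^{-1}\log Z_N$ are convex, locally bounded and uniformly Lipschitz, so they have subsequential limits $F$. For the roll, (8) shows that every such limit is the sum of $g/2$ and a convex function. Its derivative therefore jumps by at least $1/2$ at $\beta_c$. By (9), the first half of the chain has a vanishing fraction of its native contacts for $\beta<\beta_c$ and almost all of them for $\beta>\beta_c$.

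This is the first-order transition predicted in [2]. In physical units it occurs at

$$k_BT_c=\frac{\varepsilon}{\log\mu}\approx1.03\,\varepsilon.$$

The table collects the results, including that of the Appendix.

| Native state | Limit $F(\beta)$ | Transition |
|---|---|---|
| Double roll | $\max(\log\mu,\beta)$ | First order at $\log\mu$, latent heat $1$ |
| Roll | $\frac12\max(\log\mu,\beta)$ plus a convex function | First order at $\log\mu$, latent heat at least $\frac12$ |
| Beta shape | $\beta$ for all large $\beta$ | Exists, order not determined |

### 6.2. Scale fixing at one temperature

For the double roll, (6) identifies the multicanonical weight at leading order as $W(K)=\mu^K$. This is the canonical weight at $\beta_c$. The 8 ground states give the exact identity

$$c_N=8e^{\beta K_{\max}}\,\frac{\langle e^{-\beta K}\rangle_\beta}{\mathbb P_\beta(K=K_{\max})}.$$

The numerator and denominator of the fraction are means of random variables with values in $[0,1]$. By (1) and (7), both are at least $e^{-C\Delta}$ at $\beta_c$. At any other fixed $\beta$, one of them is exponentially small in $N$.

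By Chebyshev's inequality, $e^{C\Delta}\delta^{-2}$ independent samples at the single temperature $\beta_c$ estimate $c_N$ to relative error $\delta$ with probability at least $3/4$. Thus the first-order transition does not by itself force an exponential sample size. This statement does not bound the time that a Markov chain needs to produce the samples.

### 6.3. What remains open

For the single roll we have not determined $R_N$, or proved that $R_N/N$ converges. If ring contacts are negligible at every temperature, its free energy equals that of the double roll.

In the beta shape the native loops need not surround an end of the chain, so Lemma 3 does not apply. The order of its transition remains open. We also do not prove that the Domb-Joyce model has no first-order transition.

## Appendix. Freezing of compact native states

For an arbitrary native state, let $S$ be its set of sites. Call a site of $S$ *irregular* if it is an endpoint or a turn of $\omega_{\rm nat}$, or if it has a neighbour outside $S$. Let $s$ be the number of irregular sites. The roll, the double roll and the beta shape, which fills a square with straight antiparallel strands, all have $s=O(\sqrt N)$.

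**Theorem 3.** *For every native state and every $m\ge0$, $\Omega(K_{\max}-m)\le C^{m+s}$.*

*Proof.* Regard a conformation as an injective map $\phi:S\to\mathbb Z^2$ that sends chain bonds to lattice edges. The native pairs are the other edges between sites of $S$, which we call *rungs*. A rung is *broken* if its image is not an edge.

Call a site of $S$ *special* if it lies within $\ell^\infty$-distance 3 of an irregular site. There are at most $49s$ special sites. Around any other site the native chain consists of parallel straight strands, because two adjacent straight sites must have the same direction. We describe the case of horizontal strands. The vertical case is symmetric.

(a) *If $(a,y)$ is not special and the three rungs below $(a-1,y)$, $(a,y)$ and $(a+1,y)$ are intact, then the image of the chain is straight at $(a,y)$.*

Indeed, the two faces bounded by these rungs map to distinct unit squares with a common edge.

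(b) *Every broken rung is linked to a special site by a sequence of broken rungs, with bounded distances between successive members.*

Take a broken rung between rows $y$ and $y+1$. Follow the run of broken rungs to the left and to the right. If we meet a rung whose lower end is special, we are done. Otherwise the run is flanked by intact rungs in columns $a_1<a_2$, and none of the sites $(a,y)$ with $a_1\le a\le a_2$ is special.

Suppose that the image of the chain is straight at all these sites. Then $\phi(a_1,y+1)$ and $\phi(a_2,y+1)$ are lateral neighbours of a straight segment, and they are joined by $a_2-a_1$ bonds. They must lie on the same side of the segment, and the path between them must be straight. No rung between them is then broken, which is a contradiction.

The image therefore turns at one of these sites. By (a), there is a broken rung between rows $y-1$ and $y$ within two columns of the run. Repeating the argument lowers $y$ each time, so we eventually reach a special site. This proves (b).

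By (b), the set of $m$ broken rungs can be found by starting from the special sites and repeatedly testing the rungs near those already found. This takes at most $C(m+s)$ yes-or-no tests, so there are at most $2^{C(m+s)}$ possible sets.

Given the set, (a) forces the chain to go straight at all but $C(m+s)$ monomers. There are at most three choices at each of these, and four for the first step. ∎

Every site that is not irregular has two rungs, so $K_{\max}=N+O(s)$. Suppose that $s=O(\sqrt N)$. Summing the bound of Theorem 3 over $m$ gives, for all $\beta$ above an absolute constant,

$$\log Z_N(\beta)=\beta K_{\max}+O(\sqrt N).$$

Every subsequential limit therefore satisfies $F(\beta)=\beta$ for all large $\beta$. Since $F\ge\log\mu$ everywhere, $F$ is not analytic at the smallest $\beta$ beyond which this identity holds. That point is finite and at least $\log\mu$.
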